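# Nonperturbative renormalization of the lattice Sommerfield model at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Wilson fermion coupled to a vector boson of mass $M$ in two dimensions, with no restriction on the charge $e$. Uniformly in the lattice step $a$, the volume and the fermion mass, we prove that the correlations of the bare fields are bounded and that the field renormalization equals one. The axial Ward Identity holds with the one-loop anomaly, up to an error $O(a^\theta)$ for every $\theta<1$. For massless fermions the boson and current correlations converge to the exact solution with squared boson mass $M^2+e^2/\pi$, however the continuum and infinite volume limits are taken. The proof replaces convergent expansions by an inequality that reduces local estimates to one torus of fixed size.

## I. Introduction

Two facts about massive vector bosons coupled to fermions underlie the consistency of the electroweak theory. Current conservation makes the ultraviolet behaviour milder than power counting suggests, and the chiral anomaly receives no radiative corrections [1]. Both are derived order by order. Since neither statement refers to the size of the coupling, one would like to know whether they survive where expansions fail.

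The Sommerfield model, two-dimensional QED with a massive photon, is the simplest setting for this question. Its continuum solutions [2] do not answer it, because the anomaly and the field renormalization they produce depend on the regularization. On the lattice, Mastropietro [3] obtained both properties for $e^2/M^2$ small, keeping the non-irrelevant terms generated by the boson integration. Fabbri, Mastropietro and Renzi [4] treated the ultraviolet problem for the complete action. Bianchessi, Mastropietro and Porta [5] proved anomaly cancellation in a multiflavor variant. These works rely on convergent expansions and need a small coupling.

Older constructions address different questions. The continuum model was built through bosonization in [6]. The lattice model with a massive fermion and a volume cut-off was studied in [7–9], where convergence and integrability of the renormalized determinant and extensive upper bounds were obtained.

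Here we remove the smallness condition. Our main result, Theorem 4, concerns the complete Wilson action without counterterms, for any $e$ and any $M>0$. It gives the absence of field renormalization and the Adler–Bardeen property uniformly in the volume, and it identifies the massless limit. That limit is singular at $e^2=-\pi M^2$, so no uniformly convergent power series in $e^2$ can reach the region $e^2>\pi M^2$.

Several tools are classical: the Wilson transfer matrix [10], the diamagnetic inequality and its combination with Nelson's stability argument [8,9,11,12], chessboard estimates and Gaussian domination [13], and the one-loop anomaly of the Wilson term [14]. We derive the versions we need. The step that is new, to our knowledge, is to transfer *approximate identities* from one fixed torus to all volumes. It takes the place of the infrared Renormalization Group.

Section II defines the model and §III derives its Ward Identities. The fermions are integrated in §IV, and the bosons, in a fixed volume, in §V. Section VI removes the restriction on the volume. The main theorem is stated in §VII and proved in §§VII–VIII. Section IX contains the conclusions.

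## II. The lattice Sommerfield model

Let $a=2^{-N}$, $N\ge1$, and let $\Lambda$ be the torus with sites in $a(\mathbb Z+\frac12)^2$, integer sides $L_0,L_1$ and area $|\Lambda|$. The real field $A_\mu(x)$ is periodic and lives on the link $(x,x+a_\mu)$, where $a_\mu$ is the lattice vector in direction $\mu$. The fermions are antiperiodic.

We write $(u,v)=a^2\sum_x\bar uv$, with norm $\|u\|$. Forward and backward difference quotients are $d_\mu$ and $\bar d_\mu$, the lattice Laplacian is $\Delta$, and $F=d_0A_1-d_1A_0$. We take $\gamma_0,\gamma_1,\gamma_5=\sigma_1,\sigma_2,\sigma_3$ and $\varepsilon_{01}=1$.

With $(T_\mu\psi)(x)=e^{iaeA_\mu(x)}\psi(x+a_\mu)$ and $\nabla_\mu=(T_\mu-1)/a$, the Dirac operator is
$$
D_A=m+\sum_\mu\gamma_\mu\frac{T_\mu-T_\mu^*}{2a}+W_A,\qquad W_A=\frac a2\sum_\mu\nabla_\mu^*\nabla_\mu , \tag{1}
$$
where $0\le m\le m_0$ and $m_0$ is arbitrary. Averages are
$$
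\langle O\rangle=\frac1Z\int dA\,d\bar\psi\,d\psi\;e^{-\frac12(A,\mathsf HA)-(\bar\psi,D_A\psi)}\,O,\qquad (A,\mathsf HA)=\|F\|^2+M^2\|A\|^2 . \tag{2}
$$
We denote by $\mathbb E$ the Gaussian expectation with covariance $\mathsf H^{-1}\le M^{-2}$, and set
$$
S_A=D_A^{-1},\qquad S=S_0,\qquad V_A=D_A-D_0,\qquad w(A)=\det D_A/\det D_0 .
$$
Since $w$ is real analytic and $w(0)=1$, $S_A$ exists almost everywhere.

An external field $J$ replaces $D_A$ by $D_{A+J}$. The function $\mathcal W(J)=\log(Z_J/Z)$ generates the correlations of the conserved current. Shifting $A$ gives
$$
e^{\mathcal W(J)}=e^{-\frac12(J,\mathsf HJ)}\langle\Phi_J\rangle,\qquad \langle O(\psi)\rangle_J=\frac{\langle O\,\Phi_J\rangle}{\langle\Phi_J\rangle},\qquad \Phi_J=e^{(A,\mathsf HJ)} . \tag{3}
$$
The axial current is the local one, as in [3]:
$$
j^5(B)=\sum_\mu(\bar\psi,B_\mu\gamma_\mu\gamma_5\psi)=i(\bar\psi,\gamma\cdot B^\perp\psi),\qquad B^\perp=(B_1,-B_0).
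$$
We also put $\rho^5(f)=(\bar\psi,f\gamma_5\psi)$, $F(f)=a^2\sum_x fF$ and $d^\perp f=(\bar df)^\perp$. For real $f$ one has $F(f)=(d^\perp f,A)$.

Let $\psi(u)=(u,\psi)$ and $\bar\psi(v)=a^2\sum_x\bar\psi v$. An *observable of size $R$* is
$$
O=\Phi(A)\prod_{i=1}^n\psi(u_i)\bar\psi(v_i),\qquad 0\le n\le R, \tag{4}
$$
with the following properties.

- $\Phi$, $u_i$, $v_i$ are measurable functions of the links in $[-R,R]^2$.
- $u_i,v_i$ are supported in that square and have norm at most 1.
- $|\Phi|\le\exp\sum_k|(g_k,A)|$ for finitely many fixed real $g_k$, supported there, with $\sum_k\|g_k\|\le R$.

A *test function of size $R$* is a real function supported in the same square and bounded by $R$ together with its first and second difference quotients.

By (3), the class (4) generates the correlations of conserved currents. It also contains gauge invariant products of fermions. Let $\chi(x)=a\sum\pm A$ be the line sum from $x_*=(a/2,a/2)$ to $x$, taken first in direction 0 and then in direction 1. The dressed fields are
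$$
\Psi(u)=\psi(e^{-ie\chi}u),\qquad \bar\Psi(v)=\bar\psi(e^{-ie\chi}v).
$$

## III. Ward Identities and gauge invariance

One has $D_{A+d\alpha}=e^{-ie\alpha}D_Ae^{ie\alpha}$. Any family of operators transforming in this way is called covariant.

Integration by parts in $A$, in the direction $h$, gives
$$
\langle\partial_hO\rangle=\big\langle\big[(A,\mathsf Hh)+ie(\bar\psi,(\gamma\cdot h+E_A(h))\psi)\big]O\big\rangle, \tag{5}
$$
$$
E_A(h)=\frac a2\sum_\mu\big[(1+\gamma_\mu)\nabla_\mu^*h_\mu-(1-\gamma_\mu)h_\mu\nabla_\mu\big].
$$
Here and below, functions act as multiplication operators.

The change of variables $\psi\to e^{tf\gamma_5}\psi$, $\bar\psi\to\bar\psi e^{tf\gamma_5}$ has Jacobian 1. If $\delta_f$ is its generator, then
$$
\langle\delta_fO\rangle=\langle(\bar\psi,\{f\gamma_5,D_A\}\psi)\,O\rangle . \tag{6}
$$
From $[T_\mu,f]=aT_\mu(\bar d_\mu f)$ we find
$$
\{f\gamma_5,D_A\}=i\gamma\cdot d^\perp f+2mf\gamma_5+X_A(f), \tag{7}
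$$
$$
X_A(f)=\gamma_5\{f,W_A\}+\frac a2\sum_\mu\gamma_\mu\gamma_5\big[\nabla_\mu(\bar d_\mu f)+(\bar d_\mu f)\nabla_\mu^*\big].
$$
The operators $E$ and $X$ are covariant and formally of order $a$. Charge conjugation, $Y^c=\sigma_2Y^{T}\sigma_2$, reverses products and preserves traces, and
$$
D_A^c=D_{-A},\qquad E_A^c=-E_{-A},\qquad X_A^c=-X_{-A}. \tag{8}
$$

For the rest of this section, and in §V, the torus is fixed. Constants $C,c>0$ may depend on it, on $e,M,m_0$ and on fixed exponents, but never on $a$ or $m$.

The symbol of $D_0$ is $\hat D=i\gamma\cdot s+m+W$, where $s_\mu=a^{-1}\sin ak_\mu$ and $W=a^{-1}\sum_\mu(1-\cos ak_\mu)$. Put $\mathbf n=(s_0,s_1,m+W)$, and let $|k|$ be the distance from 0 on the Brillouin torus. On antiperiodic momenta $|k|\ge c$, and
$$
c|k|\le|\mathbf n|\le C|k|,\qquad |\partial^\alpha\mathbf n|\le Ca^{|\alpha|-1}\ \ (|\alpha|\ge1),\qquad |\partial^\alpha\hat S|\le C|k|^{-1-|\alpha|}. \tag{9}
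$$

For covariant $Y$ define $\lambda[Y](A)=\partial_t\operatorname{Tr}(Y_{tA}S_{tA})|_{t=0}$. This functional is linear in $A$ and vanishes on gradients. We extend it to complex $A$.

By (8) $w$ is even, so $\log w(A)=-Q(A)+O(A^4)$ with $Q=\frac12(A,\Pi A)$. The operator $\Pi$ annihilates gradients and multiplies the transverse mode of momentum $p\ne0$ by a number $\Pi(p)$.

**Lemma 1.** *Let $0<\theta<1$, $r(p)=(a(1+|p|))^\theta$, $f=e^{-ipx}$ and $A_\mu(x)=\delta_{\mu\nu}e^{ip(x+a_\nu/2)}$.*

*(a) If $Y=abfG$ or $Y=aGbf$, with $b$ a constant matrix and $G\in\{\nabla_\mu,\nabla_\mu^*\}$, then $|\lambda[Y]|\le C|b|\,r(p)$.*

*(b) $|\lambda[X(f)]-\frac e\pi F(f)|\le C(1+|p|)\,r(p)$.*

*(c) $\Pi(p)=e^2/\pi+O(r(p)+|p|^{-1})$, and $\Pi$ is bounded on constant fields.*

*Proof.* (a) In momentum space
$$
\lambda(p)=\sum_k\operatorname{tr}\big[y_1(k,p)\hat S(k)-e\,y_0(k,p)\hat S(k+p)\,\partial_\nu\hat D(k+p/2)\,\hat S(k)\big],
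$$
with $|\partial_py_1|\le Ca^2$, $|y_0|\le Ca(|k|+|p|)$ and $|\partial_py_0|\le Ca$ for $|b|=1$.

In $\lambda(p)-\lambda(0)$ the first term contributes $O(a|p|)$, and so does the region $|k|\le4|p|$ of the second. For $|k|>4|p|$ the $p$-derivative of the summand is $O(a|k|^{-2})$. Hence
$$
|\lambda(p)-\lambda(0)|\le Ca|p|\log\big(2+1/(a|p|)\big)\le Cr(p).
$$
For the smallest nonzero $p$ in direction $\nu$, the field $A$ is a gradient and $\lambda(p)=0$. Thus $|\lambda(0)|\le Ca^\theta$, which proves (a).

(b) By (a), only $\gamma_5\{f,W_A\}$ remains. It has no $y_1$ contribution, since $\operatorname{tr}\gamma_5\hat S=0$. Using $\operatorname{tr}\gamma_5\gamma_\mu\gamma_\nu=2i\varepsilon_{\mu\nu}$,
$$
\lambda[f\gamma_5]=-2ie\sum_kI(k),\qquad \lambda[\gamma_5\{f,W\}]=-2ie\sum_k\big(W(k)+W(k+p)\big)I(k),
$$
$$
I(k)=\frac{\det[\mathbf n(k+p),\,\partial_\nu\mathbf n(k+p/2),\,\mathbf n(k)]}{|\mathbf n(k+p)|^2\,|\mathbf n(k)|^2}.
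$$
Let $k_-\le k_+$ be the two numbers $|k|,|k+p|$. Then $|I|\le C|p|/(k_-k_+^2)$. It follows that $|\lambda[f\gamma_5]|\le C$, and that $|k|\le4|p|$ contributes $O(a|p|^2)$ to the second sum.

For $|k|>4|p|>0$, expanding in $p$ and $m$ gives
$$
\big(W(k)+W(k+p)\big)I(k)=2p_\rho\varepsilon_{\rho\nu}\mathcal D(k)+O(a|p|^2|k|^{-2}),\qquad \mathcal D=\frac{W\det[\partial_0\mathbf n,\partial_1\mathbf n,\mathbf n]}{|\mathbf n|^4}\Big|_{m=0}.
$$
With $\hat{\mathbf n}=\mathbf n/|\mathbf n|$, the vector $\partial_0\hat{\mathbf n}\times\partial_1\hat{\mathbf n}$ is parallel to $\hat{\mathbf n}$, and $\mathcal D$ is its third component. So $\mathcal D$ is the Jacobian of $k\mapsto s/|\mathbf n|$. This map is smooth for $k\neq0$ and asymptotic to $k/|k|$ at the origin. Stokes' theorem on the punctured torus gives $\int\mathcal D\,d^2k=-\pi$.

Since $|\mathcal D|\le Ca/|k|$ and $|\partial\mathcal D|\le Ca/|k|^2$, we get
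$$
\sum_{|k|>4|p|}\mathcal D=-\frac{|\Lambda|}{4\pi}+O(a|\log a|+a|p|).
$$
Part (b) follows, because $F(f)=i|\Lambda|p_\rho\varepsilon_{\rho\nu}+O(a|p|^2)$.

(c) Differentiating $\log w$ gives $-a^2\sum_x h\cdot\Pi A=ie\,\lambda[\gamma\cdot h+E(h)]$. Take $h=d^\perp f$, and use (7) together with $\operatorname{Tr}(\{f\gamma_5,D_A\}S_A)=0$. The result is
$$
\Pi(p)F(f)=e\,\lambda[X(f)]+2me\,\lambda[f\gamma_5]-ie\,\lambda[E(h)] .
$$
Choosing $\nu$ so that $|F(f)|\ge c|p|$ proves the formula for $\Pi(p)$.

For constant fields, repeat the subtraction in (a) with $Y=\gamma\cdot h+E(h)$ at the smallest nonzero $p$. The $p$-derivative of the summand is now $O(|k|^{-3})$, which is summable. ∎

## IV. Integration of the fermionic fields

We write $\|Y\|_q=(\operatorname{Tr}|Y|^q)^{1/q}$ and use Hölder's inequality for these norms [15]. The case $n=0$ of the next statement is the diamagnetic inequality of [11].

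**Theorem 1.** *On any torus and for any real $A$, one has $0\le w(A)\le1$ and*
$$
\big|w(A)\det[(u_i,S_Av_j)]_{i,j\le n}\big|\le(2L_0)^n\prod_i\|u_i\|\,\|v_i\| . \tag{10}
$$

*Proof.* The determinant is real because $\gamma_5D_A\gamma_5=D_A^*$. Since $D_A+D_A^*\ge0$, $\det(D_A+t)$ has no zero for $t>0$, and it is positive for large $t$. Hence $w\ge0$.

Rescale the fermions by $a^{1/2}$ and choose a spin basis in which $\gamma_0=\sigma_3$, $\gamma_1=\sigma_1$. On the slice $x_0=t$ put
$$
B_t=A_1(t,\cdot),\qquad \alpha_t=A_0(t,\cdot),\qquad \xi=(\psi_+,\bar\psi_-),\qquad \bar\eta=(\bar\psi_+,-\psi_-).
$$
Consecutive slices are coupled by $\exp(\bar\eta_{t+a}\,u_{\alpha_t}\xi_t)$, with $u_\alpha=e^{-iae\alpha}\oplus e^{iae\alpha}$. This is the coherent state kernel of the second quantization $\Gamma(u_{\alpha_t})$, a unitary operator.

The weight of one slice is
$$
\exp\big(-\bar\eta_+\mathsf b\,\xi_+-\bar\eta_-\mathsf b^T\xi_-+\bar\eta_+\mathsf c\,\bar\eta_--\xi_-\mathsf c\,\xi_+\big),
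$$
where $\mathsf b=2+am-\frac12(T_1+T_1^*)\ge1$ and $\mathsf c=\frac12(T_1-T_1^*)=-\mathsf c^*$.

Integrate this weight against $|\xi\rangle\langle\eta|$. Each $\xi$ becomes an annihilation operator $\hat\xi$ on the left, and each $\bar\eta$ a creation operator on the right. Moreover $\int e^{-\bar\eta b\xi}|\xi\rangle\langle\eta|=\det b\;\Gamma(b^{-1})$. The slice therefore gives the positive operator
$$
\tau(B)=(\det\mathsf b)^2\,e^{-\hat\xi_-\mathsf c\hat\xi_+}\;\Gamma\big((\mathsf b\oplus\mathsf b^T)^{-1}\big)\,\big(e^{-\hat\xi_-\mathsf c\hat\xi_+}\big)^* .
$$
With antiperiodic conditions, and later times on the left,
$$
\det(aD_A)=\operatorname{Tr}\prod_t\Gamma(u_{\alpha_t})\,\tau(B_t). \tag{11}
$$

Inserting $\psi(u)$ or $\bar\psi(u)$ produces a sum over $t$ of creation and annihilation operators. By Cauchy–Schwarz their norms add up to at most $\sqrt{2L_0}\,\|u\|$.

Let $N_0=L_0/a$. Hölder's inequality bounds the trace with insertions by the right side of (10) times $\prod_t\|\tau(B_t)\|_{N_0}$. By (11), $\|\tau(B)\|_{N_0}^{N_0}$ is the determinant in the field $A_0=0$, $A_1=B(x_1)$. Represent this determinant as in (11) with the two directions exchanged. The field now enters only through unitary factors, so Hölder's inequality bounds it by $\det(aD_0)$. ∎

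## V. Integration of the boson fields

Theorem 1 alone is not sufficient, because $\mathbb Ew$ vanishes like a power of $a$. We need bounds relative to $\mathbb Ew$.

By covariance we may subtract from $A$ its gradient part. In this section $A$ denotes the resulting Landau gauge field. Its modes are independent Gaussians with variance at most $C/(1+|p|^2)$.

Let $\omega=|D_0|$, which has symbol $|\mathbf n|$, and let $|u|_s=\|\omega^su\|$. Define
$$
\mathcal M_n(A)=\sup\Big\{\big|w(A)\det[(u_i,S_Av_j)]_{i,j\le n}\big|:\ |u_i|_{-1/2},\,|v_j|_{-1/2}\le1\Big\},\qquad \mathcal M_0=w .
$$

**Theorem 2.** *On a fixed torus, for all $n\ge0$ and $1\le q<\infty$,*
$$
(\mathbb E\,\mathcal M_n^q)^{1/q}\le C_{n,q}\,\mathbb Ew,\qquad \big|\log Z-\mathsf e_a|\Lambda|\,\big|\le C, \tag{12}
$$
*where $\mathsf e_a$ depends on $a,e,M,m$ but not on the torus.*

*Proof.* Put $K_A=\omega^{1/2}SV_A\omega^{-1/2}$, so that $w=\det(1+K_A)$. Since $\omega S$ is unitary, $\mathcal M_n$ is the supremum of $|w\det[(u_i,(1+K_A)^{-1}v_j)]|$ over unit vectors.

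*Step 1: norms.* Let $A^{(j)}$ be the part of $A$ with $2^{j-1}<|p|\le2^j$, or with $|p|\le1$ if $j=0$. Write $A^{\le j}$ and $A^{>j}$ for the partial sums. For $0<\epsilon\le1/100$ set
$$
\mathcal N=\sum_j2^{-\epsilon j}\|A^{(j)}\|_\infty .
$$
Then $\|A^{\le j}\|_\infty\le2^{\epsilon j}\mathcal N$, and both $\|A\|_\infty$ and $\|A^{\le j}\|_\infty$ are at most $Ca^{-\epsilon}\mathcal N$.

All moments of $\mathcal N$ are bounded uniformly in $a$. Indeed, $A^{(j)}(x)$ has bounded variance. Cauchy–Schwarz on the Fourier series of $(A_\mu^{(j)})^l$ gives $\|A^{(j)}\|_\infty\le C_l2^{j/l}\|A^{(j)}\|_{L^{2l}}$, and we may take any integer $l>1/\epsilon$.

Both $V_A$ and its linear part have norm at most $C\|A\|_\infty$, and they differ by $O(a\|A\|_\infty^2)$. For $j\ge1$, the part linear in $A^{(j)}$ has no matrix element between two momenta of size at most $2^{j-2}$. Furthermore $\|\omega^{-1/2}\|_6\le C$, and restricting to $|k|>2^{j-2}$ gains a factor $2^{-j/6}$. Summing over shells, and noting that $A^{>j}=0$ unless $2^j\le C/a$, we get
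$$
\|K_A-K_{A^{\le j}}\|_3\le C2^{-j/7}(\mathcal N+\mathcal N^2),\qquad \|K_A\|_3+\|\omega^{-1/2}V_A\omega^{-1/4}\|\le C(\mathcal N+\mathcal N^2). \tag{13}
$$
For the last norm the gain per shell is $2^{-j/4}$.

For any real field $B$ put $\beta_B=1+\|B\|_\infty$ and $\mathsf t(B)=\operatorname{Tr}(K_B-\frac12K_B^2)$. Then
$$
\|K_B\|_3\le C\beta_B,\qquad |\mathsf t(B)+Q(B)|\le Ca|\log a|\,\beta_B^4 . \tag{14}
$$
To see the second bound, note that $\mathsf t(tB)=-t^2Q(B)+O(t^3)$. Its third derivative is estimated with $\|\partial_t^lV_{tB}\|\le Ca^{l-1}\beta_B^l$, $\|S\|_1\le C/a$ and $\|S\|_2^2\le C|\log a|$.

*Step 2: trace class perturbations.* The resolvent identity gives
$$
(1+K_B)^{-1}=(1-K_B)+(\omega^{1/2}SV_B)\,S_B\,(V_B\omega^{-1/2}).
$$
Each bracket on the right has norm at most $C\beta_B$. Expand an $n\times n$ minor of this sum into at most $4^n$ products of complementary minors. Gram's inequality for the first summand and (10) for the second give $\mathcal M_n(B)\le(C\beta_B^2)^n$.

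If $Y=\sum_i s_iv_iu_i^*$ is a singular value decomposition, then
$$
\det(1+K_B+Y)=w(B)\sum_I\prod_{i\in I}s_i\;\det[(u_i,(1+K_B)^{-1}v_j)]_{i,j\in I}.
$$
Consequently, using continuity at singular $D_B$,
$$
|\det(1+K_B+Y)|\le\exp\big(C\beta_B^2\|Y\|_1\big). \tag{15}
$$

*Step 3: a field dependent scale.* Let $j$ be the least integer with $2^{j/10}\ge C_1(1+\mathcal N)^6$, where $C_1$ is a large constant. Put
$$
B=A^{\le j},\qquad K=K_B,\qquad K'=K_A-K_B,\qquad U=(1-K)K' .
$$
By (13), $\beta_B^4\|K'\|_3\le C/C_1$. In particular $\|U\|_3\le1/2$. Direct multiplication shows that
$$
1+K_A+Y=\big[1+K+(Y+K^2K')(1+U)^{-1}\big](1+U).
$$
Terms of degree at least three in $K,K'$ that contain $K'$ have bounded trace. Hence
$$
\log\det(1+U)=\operatorname{Tr}\big(K'-KK'-\tfrac12K'^2\big)+O(1)=\mathsf t(A)-\mathsf t(B)+O(1)=-Q(A^{>j})+O(1).
$$
In the last equality either $B=A$, or $a\le C2^{-j}$ and the errors in (14) are bounded. Applying (15) to the other factor,
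$$
|\det(1+K_A+Y)|\le C\exp\big(C\beta_B^2\|Y\|_1-Q(A^{>j})\big).
$$
Take $Y=\sum_{i\le n}z_iv_iu_i^*$ with $|z_i|=\beta_B^{-2}$, and use Cauchy's estimate for the coefficient of $z_1\cdots z_n$. Since $\beta_B\le C2^j$,
$$
\mathcal M_n(A)\le C_n2^{2nj}e^{-Q(A^{>j})}. \tag{16}
$$

*Step 4: upper bound.* We have $Q\ge0$, because $w\le1$. By Lemma 1(c), $Q=\sum_l\mu_l\,\mathsf g_l^2$ with independent standard Gaussians $\mathsf g_l$, $\mu_l\ge0$ and $\sum\mu_l^2\le C$. Also $\mathbb EQ(A^{\le i})\le C(i+1)$.

Since $\mathbb Ee^{-\mu(\mathsf g^2-1)}\le e^{\mu^2}$ for $\mu\ge0$, all moments of $\exp(\mathbb EQ(A^{>i})-Q(A^{>i}))$ are bounded uniformly in $i$. With $\mathcal E=\mathbb EQ$, (16) and Cauchy–Schwarz give
$$
\mathbb E\,(e^{\mathcal E}\mathcal M_n)^q\le C\sum_i2^{Ci}\,\mathbb P(j=i)^{1/2}\le C .
$$
The sum is bounded because, by the moment bounds on $\mathcal N$, $\mathbb P(j=i)$ decays faster than any power of $2^{-i}$.

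*Step 5: lower bound.* For a small constant $c_0$, (13) and (14) give $w\ge ce^{-Q}$ on the event $\mathcal N\le c_0$.

This event has probability at least some $c_1>0$ independent of $a$. Indeed, for a fixed large $j_0$, the shells $j>j_0$ contribute less than $c_0/2$ with probability at least $1/2$. The remaining shells are independent of these and contain boundedly many centred Gaussians of bounded variance.

By Chebyshev's inequality, $Q\le\mathcal E+C$ outside a set of probability $c_1/2$. As $w\ge0$, we obtain $\mathbb Ew\ge ce^{-\mathcal E}$. This proves the first bound in (12).

*Step 6: the partition function.* Steps 4 and 5 and Lemma 1(c) yield
$$
\log\mathbb Ew=-\mathcal E+O(1)=-\frac{e^2}{4\pi^2}|\Lambda|\log\frac1a+O(1).
$$
Up to multiples of $|\Lambda|$, the logarithms of the free partition functions are proportional to $\sum_k\log\Omega(k)$. Here $\Omega$ is either $|\mathbf n|^2$ or the symbol of $M^2-\Delta$.

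Add to $\Omega$ a fixed smooth nonnegative bump, positive at $k=0$. This changes the sum by $O(1)$. The third derivatives of the new summand are $O((1+|k|)^{-3})$, so its Fourier transform is $O(|x|^{-3})$ uniformly in $a$. By Poisson summation, the sum equals $|\Lambda|$ times an integral independent of the torus, plus $O(1)$. ∎

## VI. Reduction to a fixed volume

Let $\ell$ be a power of 2, and let $r_\mu$ be the reflection in the line $x_\mu=\ell/2$. Define $\Theta_\mu$ as the antilinear, order reversing map that reflects $A$ as a vector field and acts on fermions by
$$
\Theta_\mu\psi(x)=\bar\psi(r_\mu x)\gamma_\mu,\qquad \Theta_\mu\bar\psi(x)=\gamma_\mu\psi(r_\mu x).
$$
The two maps anticommute on the generators, so they commute on even elements. Put
$$
O^\#=O\cdot\Theta_0O\cdot\Theta_1O\cdot\Theta_0\Theta_1O .
$$
A subscript on an average gives the side of a square torus.

**Theorem 3.** *Let $O$ be an even Grassmann polynomial depending only on the sites and links inside $[-\ell/2,\ell/2]^2$, with coefficients growing at most exponentially in $A$. For every even $k\ge2$,*
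$$
|\langle O\rangle_{k\ell}|\le C_\ell\,\langle O^\#\rangle_{2\ell}^{1/4}, \tag{17}
$$
*with $C_\ell$ independent of $O,k,a,m$. Moreover, on every torus and for real $g$,*
$$
\langle e^{(g,A)}\rangle\le e^{\|g\|^2/2M^2}. \tag{18}
$$

*Proof.* Consider square integrable functions of the slice variable $B$ with values in the Fock space of §IV. On this space define three operators:

- $\mathcal X$ is multiplication by $e^{-a^2M^2|B|^2/2}\tau(B)$;
- $\mathcal K_0$ is convolution with $e^{-|B|^2/2}$;
- $\mathcal G(\alpha)$ is the translation of $B$ by $a\,d_1\alpha$, multiplied by $\Gamma(u_\alpha)$.

The $\mathcal G(\alpha)$ form an abelian unitary group commuting with $\mathcal K_0$. Gaussians have positive Fourier transform, so
$$
\mathcal K=\mathcal K_0\int d\alpha\;e^{-a^2M^2|\alpha|^2/2}\,\mathcal G(\alpha)\ \ge0 .
$$
The positive operator $\mathcal T=\mathcal K^{1/2}\mathcal X\mathcal K^{1/2}$ is trace class, because $\mathcal X^{1/2}\mathcal K_0^{1/2}$ is Hilbert–Schmidt. Since $aF=B_{t+a}-B_t-a\,d_1\alpha_t$, formula (11) gives $Z=\operatorname{Tr}\mathcal T^{N_0}$, up to a normalization per site which we absorb in $\mathcal X$. The same holds in direction 1.

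*Proof of (18).* Replace the boson action by $\frac12\|F-\phi\|^2+\frac12M^2\|A-J\|^2$. The shifts $\phi$ and $J_0$ multiply each $\mathcal K$ by a unitary that commutes with it. Hölder's inequality removes these unitaries, and leaves a geometric mean of partition functions with $\phi=J_0=0$. The same argument in direction 1 removes $J_1$. Taking $\phi=d_0J_1-d_1J_0$ shows that $\mathcal W(J)\le0$. By (3) this implies (18).

*Proof of (17).* Let $Z_{k,k'}[\,\cdot\,]$ be the unnormalized integral on the $k\ell\times k'\ell$ torus, and $Z_{k,k'}=Z_{k,k'}[1]$.

To an even observable $G$ in a strip of width $\ell$ we associate an operator $\mathcal T[G]$. Insert $G$ in the product over the slices of the strip, as in §IV, integrate the interior variables, and put $\mathcal K^{1/2}$ at both ends. This operator is Hilbert–Schmidt, and $\mathcal T[1]=\mathcal T^{\ell/a}$.

Taking the adjoint reverses the slices, changes $\alpha$ to $-\alpha$, conjugates coefficients and exchanges $\xi$ with $\bar\eta$. This is the action of $\Theta_0$, so $\mathcal T[G]^*=\mathcal T[\Theta_0G]$.

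Let $O_{\rm col}$ be the product of the $k/2$ translates of $O\,\Theta_0O$ by multiples of $2\ell$ in direction 0. We use Hölder's inequality and $\|\cdot\|_k\le\|\cdot\|_2$, successively in directions 0, 1 and 0:
$$
\begin{aligned}
|Z_{k,k}[O]|&\le\|\mathcal T[O]\|_k\,Z_{k,k}^{1-1/k}=Z_{k,k}[O_{\rm col}]^{1/k}\,Z_{k,k}^{1-1/k},\\
Z_{k,k}[O_{\rm col}]&\le\|\mathcal T[O_{\rm col}]\|_2\,Z_{k,k}^{1-1/k}=Z_{k,2}[O_{\rm col}\Theta_1O_{\rm col}]^{1/2}\,Z_{k,k}^{1-1/k},\\
Z_{k,2}[O_{\rm col}\Theta_1O_{\rm col}]&=\|\mathcal T[O\,\Theta_1O]\|_k^k\le Z_{2,2}[O^\#]^{k/2}.
\end{aligned}
$$
Together these give
$$
|\langle O\rangle_{k\ell}|\le\langle O^\#\rangle_{2\ell}^{1/4}\;Z_{2,2}^{1/4}\,Z_{k,k}^{-1/k^2}. \tag{19}
$$

It remains to bound $Z_{k,k}$ from below. Put $z(k,k')=\log Z_{k,k'}-\mathsf e_a\ell^2kk'$. Theorem 2, applied to four fixed tori, gives $|z|\le C_0$ for $k,k'\in\{1,2\}$.

In each variable, $z$ is the logarithm of the trace of a power of a positive operator. It is therefore convex in each variable, and $z(1,k)\le kz(1,1)\le C_0k$. Convexity gives
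$$
\begin{aligned}
z(2,k)&\ge(k-1)z(2,2)-(k-2)z(2,1)\ge-2C_0k,\\
z(k,k)&\ge(k-1)z(2,k)-(k-2)z(1,k)\ge-3C_0k^2 .
\end{aligned}
$$
The divergent constant $\mathsf e_a$ cancels in (19), and (17) holds with $C_\ell=e^{4C_0}$. ∎

## VII. Absence of field renormalization

We can now state the main result. Let $\mathsf P_T,\mathsf P_L$ be the transverse and longitudinal projections on $\mathbb R^2$, and set
$$
M_e^2=M^2+\frac{e^2}\pi,\qquad \kappa(p)=\frac{p^2+M^2}{p^2+M_e^2}.
$$

**Theorem 4.** *Fix any real $e\ne0$, $M>0$, $m_0\ge0$, $R\ge2$ and $0<\theta<1$. There are $C,a_0,\bar L>0$ such that (i) and (ii) hold for all $a=2^{-N}\le a_0$, all $0\le m\le m_0$ and all square tori whose side $L\ge\bar L$ is a power of 2.*

*(i) Every observable of size $R$ satisfies $|\langle O\rangle|\le C$. If $u,v$ are fixed functions of norm 1, supported within distance $\delta\in[a,1]$ of $x_*$, then*
$$
\big|\langle\Psi(u)\bar\Psi(v)\rangle-\langle\psi(u)\bar\psi(v)\rangle_{e=0}\big|\le C\delta^{5/4}. \tag{20}
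$$

*(ii) For every observable $O$ and test function $f$ of size $R$,*
$$
\Big|\Big\langle\Big[j^5(\bar df)+2m\rho^5(f)-\frac e\pi F(f)\Big]O\Big\rangle-\langle\delta_fO\rangle\Big|\le Ca^\theta. \tag{21}
$$

*(iii) Let $m=0$ and $g,J,B\in C_c^\infty(\mathbb R^2;\mathbb R^2)$. Along any sequence of such lattices with $a\to0$ and $L\to\infty$,*
$$
\langle e^{(g,A)}\rangle\to e^{\frac12(g,\mathcal Cg)},\qquad \mathcal C=\frac{\mathsf P_T}{p^2+M_e^2}+\frac{\mathsf P_L}{M^2}, \tag{22}
$$
$$
\mathcal W(J)\to-\frac{e^2}{2\pi}(J,\kappa\mathsf P_TJ),\qquad \langle j^5(B)\rangle_J\to\frac e\pi(B^\perp,\kappa\mathsf P_TJ). \tag{23}
$$
*All derivatives with respect to $g$ and $J$ converge as well.*

For generic smooth profiles rescaled to size $\delta$, the free term in (20) is of exact order $\delta$. Thus the bare field has the canonical short distance singularity with coefficient one, which is the statement $Z_\psi=1$. Formula (21) is the identity
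$$
\partial_\mu j^5_\mu=2m\bar\psi\gamma_5\psi-\frac e\pi F
$$
inside correlations, with its contact terms.

Throughout the proof $\ell$ is the least power of 2 with $\ell\ge8R$, and $\bar L=2\ell$. By (17) it suffices to estimate the product of four reflected copies on the torus of side $2\ell$. The copies are at distance at least $4R$ from one another.

On that torus we pass to the Landau gauge at fixed $A$. This multiplies $u_i,v_i$ by phases and preserves their norms. The factor $\Phi^\#$ is still evaluated at the original field, and it has bounded moments under $\mathbb E$.

Summation by parts in $k$, using (9), shows that the kernel of $S$ and all its difference quotients are bounded at fixed positive distance, uniformly in $a$. Hence, for fixed smooth $\eta,\eta'$ with disjoint supports,
$$
\|\omega\,\eta S\eta'\omega\|_1\le C. \tag{24}
$$

*Proof of (i).* We have $\langle O^\#\rangle_{2\ell}\le C\,\mathbb E[|\Phi^\#|\mathcal M_{4n}]/\mathbb Ew\le C$ by Theorem 2. This proves the first claim.

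For (20), apply (17) to $O=\Psi(u)\bar\Psi(v)-(u,Sv)$, where $S$ refers to the small torus. This observable is gauge invariant, so $\chi$ may be computed in the Landau gauge. Put $u'=e^{-ie\chi}u$ and $v'=e^{-ie\chi}v$.

If $\varphi$ is supported in a disc of radius $\delta$, then $\|\varphi\|_{L^1}\le C\delta\|\varphi\|$. Splitting momenta at $1/\delta$ gives $|\varphi|_{-s}\le C\delta^s\|\varphi\|$ for $0\le s<1$. In the same disc,
$$
\mathbb E\chi(x)^2\le C\sum_p\frac{\min(\delta^2,p_0^{-2})}{1+|p|^2}\le C\delta .
$$

Since $S_A=S-S_AV_AS$, the addition principle for Grassmann integrals lets us replace $(\psi,\bar\psi)$ by $(\zeta+\psi,\ \bar\zeta-\bar\psi V_AS)$. Here $\zeta$ has covariance $S$ and $\psi$ has covariance $S_A$. Integrate $\zeta$ by Wick's rule. For each of the four fields $\bar\Psi$ there are three possibilities.

1. It is contracted within its own copy. Combined with the subtracted constant, this gives $|(u',Sv')-(u,Sv)|\le C\delta(\|\chi u\|+\|\chi v\|)$, which is $O(\delta^{3/2})$ in every $L^q(\mathbb E)$.
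2. It is contracted with another copy. This gives $O(\delta^2)$.
3. It survives as $\bar\psi(V_ASv')$, and then one field $\psi(u')$ survives too. By (13), $|V_ASv'|_{-1/2}\le C(1+\mathcal N)^2|v'|_{-3/4}\le C(1+\mathcal N)^2\delta^{3/4}$, while $|u'|_{-1/2}\le C\delta^{1/2}$.

The surviving fields are estimated by $\mathcal M_n$ with $n\le4$. Theorem 2 gives $\langle O^\#\rangle_{2\ell}\le C\delta^5$, so $|\langle O\rangle_L|\le C\delta^{5/4}$. The argument also applies at $e=0$, and subtracting the two estimates proves (20). ∎

## VIII. Anomaly non-renormalization

By (6) and (7), part (ii) is contained in the following estimate.

**Lemma 2.** *Under the assumptions of Theorem 4, for $O,f,h$ of size $R$,*
$$
\Big|\Big\langle\Big[(\bar\psi,X_A(f)\psi)+\frac e\pi F(f)\Big]O\Big\rangle\Big|+\big|\langle(\bar\psi,E_A(h)\psi)\,O\rangle\big|\le Ca^\theta . \tag{25}
$$

*Proof.* Write either insertion as $(\bar\psi,Y_A\psi)+y(A)$, with $y=\frac e\pi F(f)$ or $y=0$. We work on the small torus in the Landau gauge, with $V=V_A$ and $\beta=1+\|A\|_\infty$.

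By the Leibniz rule $\nabla_\mu f=f(\cdot+a_\mu)\nabla_\mu+(d_\mu f)$, the operator $Y_A$ is a finite sum of terms $aG_1bG_2$. Here $b$ is a bounded matrix function independent of $A$, and $G_i\in\{1,\nabla_\mu,\nabla_\mu^*\}$. Both $G_i\omega^{-1}$ and $\omega^{-1}G_i$ have norm at most $C\beta$, so
$$
\|\omega^{-1}Y_A\omega^{-1}\|\le Ca\beta^2. \tag{26}
$$
We split the propagator as
$$
S_A=P+U'S_AU,\qquad P=\sum_{l=0}^5S(-VS)^l,\qquad U'=(SV)^3,\qquad U=(VS)^3 .
$$
Since $\|S\|_4\le C$,
$$
\|\omega P\|+\|P\omega\|+\|\omega U'\|_2+\|U\omega\|_2\le C\beta^5. \tag{27}
$$

*Self-contractions.* By (8), $\varphi(t)=\operatorname{Tr}(Y_{tA}P_{tA})$ is odd in $t$, and $\varphi'(0)=\lambda[Y](A)$. The third derivative of $\varphi$ is a sum of terms
$$
a\operatorname{Tr}(b\,G_2SV\cdots VSG_1)
$$
in which three derivatives are distributed over $v\in\{1,2,3\}$ of the factors $G_i,V$.

The differentiated factors supply $a^{3-v}\beta^3$. Combine each undifferentiated $G_i$ with its neighbouring $S$, which gives an operator of norm at most $C\beta$. There remain $q\ge v-1$ propagators. By Hölder's inequality they contribute at most $C\sum_k|k|^{-q}\le Ca^{v-3}|\log a|$. Taylor's formula then gives
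$$
|\operatorname{Tr}(Y_AP)-\lambda[Y](A)|\le Ca|\log a|\,\beta^C .
$$

Fix $\theta<\theta'<1$. By Lemma 1 and Parseval's identity, the Gaussian variable $\mathsf g=y-\lambda[Y]$ has standard deviation $O(a^{\theta'})$. Therefore
$$
|y(A)-\operatorname{Tr}(Y_AP)|\le Ca|\log a|\,\beta^C+|\mathsf g|. \tag{28}
$$

A reflected insertion has the operator $\mathsf r\,Y_{rA}^*\,\mathsf r$, where $\mathsf r=\gamma_\mu r_\mu$ and $rA$ is the reflected field. Since $\mathsf rD_{rA}^*\mathsf r=D_A$, all four copies $Y_1,\dots,Y_4$ satisfy (26) and (28).

*Contractions between copies.* For fixed smooth $\eta,\eta'$ with disjoint supports we claim that
$$
\|\omega\,\eta P\eta'\omega\|_1\le C\beta^5. \tag{29}
$$
Choose smooth $\eta_0=\eta',\eta_1,\dots,\eta_6$, each equal to 1 near the support of the preceding one, with $\eta\eta_6=0$. In $\eta S(VS)^l\eta'$, insert $1=\eta_i+(1-\eta_i)$ to the left of the $i$-th propagator from the right. Stop at the first factor $1-\eta_i$; one must occur.

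Since $V$ has range $a$, for $a\le a_0$ that propagator joins sets at fixed positive distance, and (24) applies to it. The other factors are bounded in operator norm, and the outer $\omega$'s are absorbed by the outer propagators. This proves (29).

*Conclusion.* Replace $(\psi,\bar\psi)$ by $(\zeta+U'\psi,\ \bar\zeta+\bar\psi U)$, where $\zeta$ has covariance $P$, and integrate $\zeta$. Let $\mathcal Y=Y_{i_1}PY_{i_2}\cdots PY_{i_s}$ denote a chain of $s$ distinct copies. Wick's rule gives a bounded number of products, each containing every copy once. The factors are:

1. the self-contractions (28);
2. loops $\operatorname{Tr}(\mathcal YP)$ with $s\ge2$;
3. open chains $(\bar\psi,U\mathcal YU'\psi)$, $(u,P\mathcal YU'\psi)$, $\bar\psi(U\mathcal YPv)$ and $(u,P\mathcal YPv)$;
4. the factors $(u,U'\psi)$, $\bar\psi(Uv)$ and $(u,Pv)$, for which we set $s=0$.

By (26), (27) and (29), each factor of type 2–4 is at most $Ca^s\beta^C$. Numbers are measured in absolute value, vectors in $L^2$ norm, and $U\mathcal YU'$ in trace norm.

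Expand the operators $U\mathcal YU'$ in singular vectors. The remaining $\psi$ integral is then controlled by the $\mathcal M_k$, and
$$
\big\langle\big([(\bar\psi,Y\psi)+y]\,O\big)^\#\big\rangle_{2\ell}\le\frac C{\mathbb Ew}\,\mathbb E\Big[|\Phi^\#|\,\beta^{C'}\prod_{i=1}^4\big(a|\log a|+|\mathsf g_i|\big)\sum_{k\le4n+4}\mathcal M_k\Big],
$$
with $C'$ depending only on $R$. As $\beta\le Ca^{-\epsilon}(1+\mathcal N)$, Hölder's inequality and Theorem 2 bound the right side by $Ca^{4\theta'-C'\epsilon}$. For small $\epsilon$ this is at most $Ca^{4\theta}$, and (17) gives (25). ∎

*Proof of (iii).* Let $f_1,f_2\in C_c^\infty$ be real, and put
$$
h=df_1+d^\perp f_2,\qquad g=M^2df_1+(M_e^2-\Delta)\,d^\perp f_2 .
$$
Apply (5) to $\Phi=e^{it(g,A)}$. The gradient part of $h$ produces no fermionic term, because $w$ is gauge invariant. By (25) and (21), the other part produces
$$
e\langle j^5(\bar df_2)\Phi\rangle+O(a^\theta)=\frac{e^2}\pi\langle(d^\perp f_2,A)\Phi\rangle+O(a^\theta).
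$$
Hence $\langle\partial_h\Phi\rangle=\langle(g,A)\Phi\rangle+O(a^\theta)$. In terms of $\varphi(t)=\langle e^{it(g,A)}\rangle$ this reads
$$
\varphi'(t)=-t\,(g,h)\,\varphi(t)+O(a^\theta),
$$
uniformly for large $L$. Since $(g,h)\to(g,\mathcal Cg)$, the variable $(g,A)$ converges in law to the centred Gaussian with that variance.

The continuum fields $g$ of this form are dense in $L^2(\mathbb R^2;\mathbb R^2)$. Indeed, a field orthogonal to all of them has zero divergence and curl, so its Fourier transform vanishes almost everywhere.

By (18), $\langle(g-g',A)^2\rangle\le\|g-g'\|^2/M^2$, so convergence in law extends to all $g\in C_c^\infty$. The bound (18) also makes exponentials uniformly integrable. This proves (22), locally uniformly for complex linear combinations of test functions, and hence with all derivatives.

Finally,
$$
\mathsf H-\mathsf H\mathcal C\mathsf H=\frac{e^2}\pi\,\kappa\,\mathsf P_T
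$$
in the continuum, so (3) gives the first limit in (23). Equations (5) and (25), with $h=B^\perp$, give
$$
e\langle j^5(B)\Phi_J\rangle=\langle(J-A,\mathsf HB^\perp)\,\Phi_J\rangle+O(a^\theta),
$$
and the second limit follows from (22). The error is locally uniform for complex combinations of sources, so derivatives converge here too. ∎

**Normalization of the axial current.** In [3] the current is multiplied by a constant $Z^5$, chosen to give unit chiral charge at zero momentum. Let $m=0$ and $h=d^\perp f$, and suppose that $O$ and $\partial_hO$ are bounded linear combinations of observables of size $R$. Combining (5) and (25) with (21) for the test function $(M^2-\Delta)f$, we get
$$
\big\langle j^5\big(\bar d(M_e^2-\Delta)f\big)O\big\rangle=\langle\delta_{(M^2-\Delta)f}O\rangle+\frac e\pi\langle\partial_hO\rangle+O(a^\theta).
$$
Thus the divergence of $j^5$ generates chiral rotations with strength $\kappa(p)$, and unit charge corresponds to
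$$
Z^5=\frac1{\kappa(0)}=1+\frac{e^2}{\pi M^2}.
$$
By (23), $\langle Z^5j^5(\bar df)\rangle_J\to\frac e\pi\big(f,Z^5\kappa\,(\partial_0J_1-\partial_1J_0)\big)$. At zero momentum the coefficient is the one-loop value $e/\pi$, for every $e$.

**Several flavors.** With charges $e_c$ and masses $m_c\in[0,m_0]$, the operator $D_A$ is block diagonal. The slice operators become tensor products, $w$ becomes a product and $\Pi$ a sum, and the proofs are otherwise unchanged. Formula (21) holds for each flavor with its own $e_c,m_c$, and (22) holds with $M_e^2=M^2+\sum_ce_c^2/\pi$. In particular, the anomaly of $\sum_cq_cj_c^5$ cancels at every coupling when $\sum_cq_ce_c=0$.

## IX. Conclusions

In the lattice Sommerfield model, neither the absence of field renormalization nor the Adler–Bardeen property requires a weak coupling. Both hold for the complete action, uniformly in the volume and down to zero fermion mass. Among the regularization dependent continuum solutions, the Wilson lattice selects at every $e$ the one with a conserved current and squared boson mass $M^2+e^2/\pi$.

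Two questions are not settled here. For fermionic correlations, and for all correlations when $m>0$, our bounds give limits along subsequences but not uniqueness. Also, (21) concerns test functions of fixed support. It does not describe the limit $p\to0$ at fixed $a$, which requires tuning the mass and is accessible at small coupling by the methods of [3–5].

## References

[1] S. L. Adler and W. A. Bardeen, Phys. Rev. **182**, 1517 (1969).

[2] C. M. Sommerfield, Ann. Phys. **26**, 1 (1964); L. S. Brown, Nuovo Cimento **29**, 617 (1963); C. R. Hagen, Nuovo Cimento A **51**, 1033 (1967).

[3] V. Mastropietro, *Nonperturbative renormalization of the lattice Sommerfield vector model*, Phys. Rev. D **105**, 114502 (2022).

[4] S. Fabbri, V. Mastropietro and B. Renzi, *Non-perturbative renormalization for lattice massive QED$_2$: the ultraviolet problem*, arXiv:2602.03705.

[5] M. Bianchessi, V. Mastropietro and M. Porta, *Nonperturbative Chiral Anomaly Cancellation and Irrelevant Operators*, arXiv:2609.19917.

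[6] J. Fröhlich and E. Seiler, Helv. Phys. Acta **49**, 889 (1976).

[7] D. Weingarten and J. Challifour, Ann. Phys. **123**, 61 (1979); D. Weingarten, Ann. Phys. **126**, 154 (1980).

[8] K. R. Ito, Commun. Math. Phys. **83**, 537 (1982).

[9] E. Seiler, *Gauge Theories as a Problem of Constructive Quantum Field Theory and Statistical Mechanics*, Lecture Notes in Physics **159** (Springer, 1982).

[10] M. Lüscher, Commun. Math. Phys. **54**, 283 (1977); K. Osterwalder and E. Seiler, Ann. Phys. **110**, 440 (1978).

[11] D. Brydges, J. Fröhlich and E. Seiler, Ann. Phys. **121**, 227 (1979); Commun. Math. Phys. **79**, 353 (1981).

[12] E. Nelson, in *Mathematical Theory of Elementary Particles* (MIT Press, 1966).

[13] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[14] L. H. Karsten and J. Smit, Nucl. Phys. B **183**, 103 (1981).

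[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
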